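\documentclass[12pt]{iopart}
\usepackage{amssymb}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tD}{\tilde D}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.~}}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title[Uniform constraint relaxation]{Uniform constraint relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relaxation techniques reduce the constraint violation of general relativistic simulations, but their justification rests on numerical experiments and linear analysis. We present a version of Hamiltonian relaxation that acts on all the differential constraints of the BSSN system, and we study it in the nonlinear, asymptotically flat case, in vacuum or with a smooth polytropic fluid. The initial violation may be arbitrarily large. We prove that, for every sufficiently large relaxation rate $\mu$, the evolution covers any compact time interval on which the associated exact, maximally sliced solution is regular. After a short transient it agrees with that solution to order $1/\mu$, and so does its angular momentum. The constraints decay like $\rme^{-\lambda\mu t}$, and errors of size $\delta$ in the equations leave a violation of order $\delta/\mu$. The scheme requires no elliptic solve, not even for the initial data.
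\end{abstract}

\maketitle

\section{Introduction}

A free evolution of Einstein's equations does not enforce the constraints. Any violation that is present in the initial data (ID), or that is created later by truncation error, stays in the solution and may grow. One can solve elliptic equations on every slice instead \cite{AM,Bonazzola}, but most codes based on the BSSN formulation \cite{SN,BS} rely on cheaper, local remedies.

Marronetti \cite{HR} proposed one such remedy, Hamiltonian relaxation (HR), in which the conformal factor obeys a parabolic equation driven by the Hamiltonian residual. In binary neutron star runs, HR lowered that residual by two orders of magnitude and improved the angular momentum, but the runs ended earlier than their BSSN counterparts. The method was then extended to the momentum constraint \cite{MR}. Related diffusion terms \cite{YS,Duez} are in current use \cite{RP,Etienne,Biswas}. Other parabolic adjustments were studied in \cite{Fiske,Calabrese,Pasch}. The closest of these to our work is that of Paschalidis \cite{Pasch}, who analyzed the principal part of a parabolized ADM system and its modes about flat space. A second family of methods uses lower order damping terms \cite{Brodbeck,Gundlach,Z4c,CCZ4}. Their effect was established by mode analysis about flat space, and suitable versions are known to damp the linearized constraints on stationary black holes \cite{HV,HPV,Hintz}.

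To our knowledge, these works do not determine what happens to the nonlinear evolution when the relaxation is strong or the violation is large. The relaxation terms carry a large coefficient $\mu$, so well-posedness at fixed $\mu$ does not prevent the life of the solution from shrinking as $\mu$ grows. Moreover, a small residual does not by itself imply that the fields are close to the intended spacetime.

In this paper we give a relaxation scheme for which both questions can be settled. As in \cite{HR}, we use BSSN with a K-Driver lapse and a prescribed shift. We start from ID with $K=0$ that need not satisfy the Hamiltonian or momentum constraints, even approximately. We show that the relaxation carries them to exact ID, and that the evolution then follows the exact solution with estimates that are uniform in $\mu$. No symmetry, stationarity or weak field assumption is made.

Several ingredients are borrowed. The scaling of the extrinsic curvature and its longitudinal correction are due to York \cite{York}, and their importance in constrained evolution is discussed in \cite{Walsh,Rinne}. Adjustments of the BSSN equations by each of the residuals appear in \cite{YS}. Etienne \cite{Etienne} strengthens the diffusion on the outer grids, and our radial weight is a continuum relative of that idea. Comparison with an outer solution plus an initial layer is a standard device in singular perturbation theory \cite{Yong}. Our contribution is a combination of these terms that is dissipative arbitrarily far from the constraint surface, and the nonlinear theorems that follow from it. The results concern the differential equations; we report no simulations.

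Section \ref{EQ} presents the relaxed equations, and section \ref{AS} sets up the ID and the linear estimates. Section \ref{RES} contains the two main theorems and their consequences for the angular momentum. The appendices cover the fluid and an inequality of Korn type.

\section{Relaxation Equations for the Gravitational and Fluid Fields}
\label{EQ}

\subsection{Fields and Residuals}

We set $G=c=1$ and use Cartesian coordinates on $\mathbb{R}^3$. The lapse is $\alpha$, the shift is $\beta^i$, and $\partial_0=\partial_t-\beta^i\partial_i$. The BSSN variables are $\phi$, $\tg_{ij}$, $K$, $\tilde A_{ij}$ and $\tilde\Gamma^i$, with
\ba
\psi=\rme^{\phi},\qquad \gamma_{ij}=\psi^4\tg_{ij},\qquad
K_{ij}=\psi^4\Bigl(\tilde A_{ij}+\frac13\tg_{ij}K\Bigr). \nonumber
\ea
The conditions $\det\tg=1$ and $\tg^{ij}\tilde A_{ij}=0$ are always imposed. Indices are moved with $\tg_{ij}$, whose connection, Laplacian and scalar curvature are $\tD$, $\tilde\Delta$ and $\tilde R$. We write
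\ba
\hat A_{ij}=\psi^6\tilde A_{ij},\qquad
(\LL X)_{ij}=\tD_iX_j+\tD_jX_i-\frac23\tg_{ij}\tD_kX^k . \nonumber
\ea

The matter is a $\Gamma=2$ polytrope with rest mass density $n$, pressure $p=\kappa n^2$, enthalpy $h=1+2\kappa n$ and Lorentz factor $W$. We evolve $\sigma$, defined by $\sigma^2=\psi^6nW$, and $\hat u_i=hu_i$. The energy density, momentum density and trace of the stress are
\ba
\rho=nhW^2-p,\qquad S_i=\psi^{-6}\sigma^2\hat u_i,\qquad S=nh(W^2-1)+3p . \nonumber
\ea
In \ref{appF} we check that the fluid equations are symmetric hyperbolic, that $\rho$ and $S$ are smooth multiples of $\sigma^2$, and that at fixed $\sigma$, $\hat u_i$ and $\tg_{ij}$
\ba
\partial_\phi(\psi^6\rho)=-2\psi^6S,\qquad 0\le S\le3\rho .
\label{matter}
\ea
The vacuum case is obtained by omitting the fluid.

The residuals of the Hamiltonian, momentum and connection constraints are
\ba
\fl \cH=\tilde\Delta\phi+|\tD\phi|^2-\frac{\tilde R}{8}+\frac{\psi^{-8}}{8}|\hat A|^2
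-\frac{\psi^4}{12}K^2+2\pi\psi^4\rho, \nonumber\\
\fl \cM_i=\tD^j\hat A_{ij}-\frac23\psi^6\partial_iK-8\pi\sigma^2\hat u_i,\qquad
\cG^i=\tilde\Gamma^i+\partial_j\tg^{ij}.
\label{res}
\ea
Here $\tilde R$ is computed from the metric alone, so that $\cH=\cM_i=0$ are the geometric constraints. The residual of the maximal slicing equation is $\cK=\cD\alpha$, where
\ba
\fl \cD v=\psi^{-2}\tD^i(\psi^2\partial_iv)-\cV v,\qquad
\cV=\psi^{-8}|\hat A|^2+\frac{\psi^4}{3}K^2+4\pi\psi^4(\rho+S)\ge0 .
\ea

\subsection{Time Evolution, Lapse and Shift}

Let $w=1+r^2$, in any fixed unit of length, and define the weighted residuals
\ba
N=w\cH,\qquad X^i=w\cM^i,\qquad Q=w\cK,\qquad G^i=\cG^i .
\label{mult}
\ea
We abbreviate $y=(N,X,Q)$ and $z=(y,G)$. For a relaxation rate $\mu\ge1$, our scheme is
\ba
\partial_0\phi=\frac16(\partial_i\beta^i-\alpha K)+\mu N, \nonumber\\
\partial_0\tilde A_{ij}=[{\rm BSSN}]+\mu\bigl(\psi^{-6}(\LL X)_{ij}-6N\tilde A_{ij}\bigr), \nonumber\\
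\partial_0\tilde\Gamma^i=[{\rm BSSN}]-\mu G^i, \nonumber\\
\partial_0\tg_{ij}=[{\rm BSSN}],\qquad \partial_0K=-\psi^{-4}Q/w,\qquad \partial_0\alpha=\mu Q,
\label{scheme}
\ea
together with the unmodified fluid equations (\ref{euler}). The symbol [BSSN] stands for the standard right-hand sides \cite{BS,Beyer}, with $\tilde\Gamma^i$ replaced by $-\partial_j\tg^{ij}$ wherever it is not differentiated. The equation for $K$ is the usual one. The term added to $\partial_0\tilde A_{ij}$ is chosen so that the relaxation changes $\hat A_{ij}$ by exactly $\mu(\LL X)_{ij}$. Unlike \cite{HR}, we keep the dynamical terms in the equation for $\phi$, so no residual is needed to move the conformal factor.

The lapse equation reads $\partial_0\alpha=-\mu w\psi^4\partial_0K$. This is a weighted K-Driver \cite{Bala} without the undifferentiated term; see \cite{RS} for parabolic lapse gauges in cosmology. The shift is a prescribed function of $(t,x)$, which includes the case of a frozen shift.

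\subsection{Evolution of the Residuals}
\label{ER}

The time derivative of each residual is the sum of a relaxation part and a BSSN part. By (\ref{matter}) and (\ref{res}), the relaxation part of $\partial_t(\cH,\cM^i,\cK)$ is $\mu\cA y$, where
\ba
\fl \cA y=\Bigl(\cD N+\frac{\psi^{-8}}{4}\hat A\cdot\LL X,\quad
\tD_j(\LL X)^{ij}-4\psi^6N\tD^iK,\quad \cD Q+\ell\Bigr),
\label{Aop}\\
\fl \ell=2\tD^i\alpha\,\partial_iN-\alpha(\partial_\phi\cV)N-2\alpha\psi^{-8}\hat A\cdot\LL X, \nonumber
\ea
and $\partial_\phi\cV$ is taken at fixed $\hat A_{ij}$. This identity is exact for any size of the violation. When $K=0$, the operator is triangular in the order $X,N,Q$, and its diagonal entries are negative.

The rescaling of $\tilde A_{ij}$ is responsible for the sign of the first entry. If $\tilde A_{ij}$ is held fixed, as in \cite{HR,Duez,Etienne}, then on a maximal vacuum slice $\cD$ is replaced by $\psi^4(\Delta_\gamma+K_{ij}K^{ij}/2)$. Along the cylindrical end of the limiting maximal slice of Schwarzschild \cite{Estabrook}, $K_{ij}K^{ij}\to8/(9M^2)$. A half sine wave of proper length greater than $3\pi M/2$, placed far down that end, has a positive Rayleigh quotient. The unscaled relaxation step therefore amplifies some violations in strong fields.

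For the BSSN part, put $H=-8\psi^{-4}\cH$, $M_i=\psi^{-6}\cM_i$ and $B_{ij}=\alpha[\tg_{k(i}\partial_{j)}\cG^k]^{TF}$. BSSN adds $B_{ij}-\alpha H\gamma_{ij}/3$ to the ADM equation for $K_{ij}$, and the Bianchi identity gives \cite{Beyer}
\ba
(\partial_t-{\mathcal L}_\beta)H=-2\alpha D^iM_i-4M_iD^i\alpha+\frac23\alpha KH-2K^{ij}B_{ij}, \nonumber\\
(\partial_t-{\mathcal L}_\beta)M_i=\frac{\alpha}{6}D_iH-\frac13HD_i\alpha+\alpha KM_i+D^jB_{ij}, \nonumber\\
\partial_0\cG^i=2\alpha\tg^{ij}M_j ,
\label{bianchi}
\ea
where $D$ and $K^{ij}$ refer to the physical metric. Finally, the BSSN part of $\partial_0\cK$ is $2\alpha KQ/(3w)+q$. Here $q$ collects the commutator of $\partial_0$ with the spatial derivatives in $\cD\alpha$, and the terms in which $\partial_0$ falls on $\tg$, $\phi$, $\hat A$, $\sigma$ or $\hat u$, evaluated with their equations at $\mu=0$.

\subsection{Boundary Conditions}

The boundary conditions at infinity are expressed by the function spaces. For $k\ge1$, let $E^k=\{v\in L^6:\partial v\in H^{k-1}\}$, with norm $\|\partial v\|_{H^{k-1}}$. This space allows $1/r$ tails, and its elements are bounded and tend to zero at infinity if $k\ge2$. Sources are measured in $F^k=H^k\cap(E^1)^*$, which contains $H^k\cap L^{6/5}$ and the derivatives of $H^{k+1}$ functions. We assume that $\beta$ is a smooth function of $t$ with values in every $E^k$.

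For the analysis we trade $\tilde\Gamma^i$ for $Z_i=\tg_{ij}\tilde\Gamma^j-\partial_i(\ln\alpha+2\phi)$. We describe $\tg$ by the trace-free matrix $\ln\tg$. Since $\tilde A$ is tangent at $\tg$ to the manifold of unimodular metrics, we describe it by its five components in this chart. The collection $U$ of all the fields then lies in a linear space ${\mathcal U}^k$, with norm
\ba
\|U\|_k=\|(\ln\alpha,\phi,\ln\tg)\|_{E^{k+1}}+\|K\|_{H^{k+1}}+\|(\tilde A,Z,\sigma,\hat u)\|_{H^k}. \nonumber
\ea
For the residuals we use
\ba
\fl |y|_k^2=\sum_{|\nu|\le k}\int\frac{|\partial^\nu y|^2}{w},\qquad
|z|_k=|y|_k+\|G\|_{H^{k+1}},\qquad
\|z\|_k=\|y\|_{E^{k+1}}+\|G\|_{H^{k+1}}. \nonumber
\ea
Hardy's inequality $\|v/r\|_{L^2}\le2\|\partial v\|_{L^2}$ gives
\ba
|z|_k\le C\|z\|_k .
\label{hardy}
\ea
This is the purpose of the weight $w$: it supplies the spectral gap that the heat equation lacks on $\mathbb{R}^3$.

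We fix an integer $s\ge4$. A solution of (\ref{scheme}) is called {\it regular} if $U$ is continuous in ${\mathcal U}^s$ and $\|z\|_s$ is square integrable in time. To model truncation error, we also allow an error $f$ in the equations for $\alpha$, $\phi$, $\tg^{ij}$, $K$, $\tilde A_{ij}$, $\tilde\Gamma^i$, $\sigma$ and $\hat u_i$. We say that the solution has {\it defect} $\delta$ if $f$ is supported in a ball, fixed once and for all, and $\sup_t\|f\|_{H^{s+2}}\le\delta$.

\section{Analytical Setup}
\label{AS}

\subsection{Initial Data}
\label{ID}

We take smooth ID $U_0$ with $\alpha>0$, $K=0$ and $\tilde\Gamma^i=-\partial_j\tg^{ij}$. The fields $\alpha-1$, $\phi$ and $\tg_{ij}-\delta_{ij}$ are $O(r^{-1})$, the fields $\tilde A_{ij}$, $\sigma$ and $\hat u_i$ are $O(r^{-2})$, and each derivative gains a power of $r$. Thus $y=O(r^{-1})$, and $|z|_k$ is initially finite for every $k$.

The only other requirement is the existence of a function $\psi_Y$ with
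\ba
8\tilde\Delta\psi_Y=\tilde R\psi_Y,\qquad \psi_Y>0,\qquad \psi_Y\to1\ \mbox{at infinity}.
\label{yamabe}
\ea
This is the positive Yamabe condition. It is necessary for the conformal class to contain any maximal solution of the constraints with $\rho\ge0$ \cite{Maxwell}. Conformally flat ID satisfy it with $\psi_Y=1$.

\subsection{Linear Estimates}

We now regard $z$ as an independent unknown. Equations (\ref{scheme}) and section \ref{ER} give the extended system
\ba
\partial_tU=\cB(U)U+\cR(U)+\mu\cS(U)z+\cS_0(U)z+f_U, \label{extU}\\
w^{-1}\partial_ty=\mu\cA(U)y+\cP(U)z+q(U)+f_y, \label{exty}\\
\partial_0G=-\mu G+2\alpha\psi^{-6}X/w+f_G . \label{extG}
\ea
Here $\cB$ is the principal part described below and $\cR$ is the lower order part. The relaxation terms are $\mu\cS z$, and $\cS_0z$ is the right-hand side of the equation for $K$. The operator $\cP$ contains the transport terms, the term $2\alpha KQ/(3w)$, and the first two equations of (\ref{bianchi}), all written in terms of $y/w$ and $G$. The source $q$ enters only the equation for $Q$. The chain rule gives $\|f_U\|_s+\|f_y\|_{F^{s-1}}+\|f_G\|_{H^{s+1}}\le C\delta$ when $\|U\|_s$ is bounded.

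For $k\ge3$ and $U$ in a bounded subset of ${\mathcal U}^k$, we have
\ba
\fl \|\cB V\|_k\le C\|V\|_{k+1},\qquad \|\cR\|_k+\|q\|_{F^{k-1}}\le C,\qquad
\|\cS z\|_k+\|\cS_0z\|_k\le C\|z\|_k, \nonumber\\
\fl \|\cA y\|_{F^{k-1}}\le C\|y\|_{E^{k+1}},\qquad \|\cP z\|_{F^{k-1}}\le C|z|_k .
\label{maps}
\ea
Each of these maps is also Lipschitz in $U\in{\mathcal U}^k$, in the same norms. The Sobolev bounds follow from the usual product and composition estimates, since $H^{k-1}$ is an algebra. The bounds in $(E^1)^*$ are obtained as follows. Every term of $q$ contains two factors in $H^{k-1}$, and so lies in $L^1\cap L^2$. Every term of $\cA y$, and every term of $\cP z$ that contains $G$, is the derivative of an $L^2$ function plus an $L^{6/5}$ function. The other terms of $\cP z$ carry a factor $1/w$ and are handled by Hardy's inequality.

\subsubsection{Hyperbolic Block}

Note that $K$ is measured in $H^{k+1}$, so that $\partial K$ is a lower order term in the equation for $Z$. The second derivatives of $\alpha$ and $\phi$ enter the equation for $\tilde A_{ij}$ only through $\partial Z$. The gravitational part of $\cB$ is therefore
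\ba
\fl \partial_0(\ln\alpha,\phi,K,Z)\simeq0,\qquad \partial_0\tg_{ij}\simeq-2\alpha\tilde A_{ij},\qquad
\partial_0\tilde A_{ij}\simeq-\frac{\alpha}{2}\psi^{-4}\tg^{kl}\partial_kP_{lij}, \nonumber
\ea
with $P_{lij}=\partial_l\tg_{ij}-2[\tg_{l(i}Z_{j)}]^{TF}$. Since $\partial_0P_{lij}\simeq-2\alpha\partial_l\tilde A_{ij}$, the system for $(\partial\tg,\tilde A,Z)$ is symmetric hyperbolic, with energy density $|\tilde A|^2+\psi^{-4}|P|^2/4+|Z|^2$. The fluid forms a separate symmetric hyperbolic block.

Suppose that, on a bounded time interval,
\ba
\sup_t\|U\|_s+\int\|\partial_tU\|_{L^\infty}\,\rmd t\le C_0 .
\label{apriori}
\ea
The linear theory of symmetric hyperbolic systems \cite{Kato} then solves $\partial_tV=\cB(U)V+g$, with
\ba
\|V(t)\|_k\le C\Bigl(\|V(0)\|_k+\int_0^t\|g\|_k\Bigr),\qquad k=s-1,\,s .
\label{hyp}
\ea

\subsubsection{Parabolic Block}

\begin{lemma}
\label{L1}
Let $k\ge1$ and $\cA=a^{jl}\partial_j\partial_l+\cA_1$. Suppose that the principal part is block diagonal, and equals that of $\tilde\Delta$ on scalars and that of $\tD\cdot\LL$ on vectors. Let $m(t,x)$ be an inner product whose blocks are positive multiples of $1$ and $\tg_{ij}$. Assume that $m$ and $\tg$ are bounded and uniformly positive, that their gradients are bounded in $H^{\max(k,3)}$, that $\int\|\partial_tm\|_{L^\infty}\rmd t$ is finite, and that
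\ba
\fl \|\cA_1y\|_{H^{k-1}}\le C\|y\|_{E^k},\qquad \|\cA y\|_{(E^1)^*}\le C\|y\|_{E^1},\qquad
-\int m(y,\cA y)\ge c\|y\|_{E^1}^2 .
\label{hypo}
\ea
Then $w^{-1}\partial_ty=\mu\cA y+g$ has a unique solution for $|y(0)|_k<\infty$ and $g\in L^2_tF^{k-1}$. There is an energy $\cE$, uniformly equivalent to $|y|_k^2$, such that
\ba
\cE'+c\mu\|y\|_{E^{k+1}}^2\le C\mu^{-1}\|g\|_{F^{k-1}}^2 ,
\label{par}
\ea
with constants that depend only on the stated bounds.
\end{lemma}

\pf For $\cE_0=\int m(y,y)/w$, the last condition in (\ref{hypo}) gives
\ba
\cE_0'+c\mu\|y\|_{E^1}^2\le C\mu^{-1}\|g\|_{(E^1)^*}^2+C\|\partial_tm\|_{L^\infty}\cE_0 . \nonumber
\ea
We have used that multiplication by $m$ is bounded on $E^1$, because $\partial m\in L^3$.

Next let $1\le|\nu|\le k$ and write $\partial^\nu=\partial_i\partial^{\nu'}$. Every derivative of $w$ is bounded by a multiple of $w$. One integration by parts therefore gives, for any $Y$,
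\ba
\fl \int\frac{m(\partial^\nu y,\partial^\nu(wY))}{w}=-\int m(\partial_i\partial^\nu y,\partial^{\nu'}Y)
+O\bigl(\|y\|_{E^k}\|Y\|_{H^{k-1}}+\|y\|_{E^{k+1}}\|Y\|_{H^{k-2}}\bigr), \nonumber
\ea
where the last term is absent if $k=1$. For $Y=g$ this is at most $C\|y\|_{E^{k+1}}\|g\|_{H^{k-1}}$. For $Y=\cA y$, the function $\partial^{\nu'}Y$ equals $a^{jl}\partial_j\partial_l\partial^{\nu'}y$ up to an $L^2$ error of size $C\|y\|_{E^k}$. Two more integrations by parts produce minus a weighted integral of $|\partial v|^2$ for scalars, and of $|\partial v|^2+(\partial_jv^j)^2/3$ for vectors, where $v=\partial^\nu y$. The error is at most $C\|y\|_{E^k}\|y\|_{E^{k+1}}$.

We sum over $\nu$ and interpolate $E^k$ between $E^1$ and $E^{k+1}$. The energy $\cE_1=\sum_{1\le|\nu|\le k}\int m(\partial^\nu y,\partial^\nu y)/w$ then obeys
\ba
\cE_1'+c\mu\|y\|_{E^{k+1}}^2\le C\mu\|y\|_{E^1}^2+C\mu^{-1}\|g\|_{H^{k-1}}^2+C\|\partial_tm\|_{L^\infty}\cE_1 . \nonumber
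\ea
For large $C_1$, the function $\cE=(C_1\cE_0+\cE_1)\exp(-C\int_0^t\|\partial_tm\|_{L^\infty})$ satisfies (\ref{par}). Galerkin approximations in the inner product defined by $\cE$ satisfy the same estimate, which gives existence. Uniqueness follows from (\ref{par}). \epf

\begin{lemma}
\label{L2}
Fix a set of conformal metrics for which $\ln\tg$ ranges over a compact subset of $E^6$. There is $\eta>0$, depending only on this set and on a bound for $\|U\|_3$, with the following property. Suppose that (\ref{apriori}) holds, that $\ln\tg$ stays within $\eta$ of the set in $E^3$, and that $\|K\|_{H^1}\le\eta$. Then for $k=s-1,s$ the linear system
\ba
\fl w^{-1}\partial_ty=\mu\cA(U)y+\cP(U)z+g,\qquad \partial_0G=-\mu G+2\alpha\psi^{-6}X/w+g_G \nonumber
\ea
is uniquely solvable, and has an energy $\cE$ equivalent to $|z|_k^2$ with
\ba
\cE'+c\mu\|z\|_k^2\le C\cE+C\mu^{-1}\bigl(\|g\|_{F^{k-1}}^2+\|g_G\|_{H^{k+1}}^2\bigr).
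\label{par2}
\ea
The constants do not depend on $\mu$, and the term $C\cE$ can be dropped when $\mu$ is large. The same holds for the closed subsystem for $(N,X,G)$.
\end{lemma}

\pf Take $m(y,y)=\psi^2(\Lambda N^2+Q^2)+\Lambda^2\tg_{ij}X^iX^j$, with a constant $\Lambda$. Let $n_1,n_2,n_3$ be the $E^1$ norms of $N,X,Q$. The diagonal entries of (\ref{Aop}) are coercive, by $\cV\ge0$ and the inequality $\|\LL X\|_{L^2}\ge c\|X\|_{E^1}$ of \ref{appK}. We estimate the other entries by H\"older's inequality, using $\hat A,\partial\alpha,\partial\phi\in L^3$ and $\partial_\phi\cV\in L^{3/2}$, after integrating $\partial K$ by parts. The result is
\ba
\fl -\int m(y,\cA y)\ge c(\Lambda n_1^2+\Lambda^2n_2^2+n_3^2)-C\Lambda n_1n_2-Cn_3(n_1+n_2)-C\Lambda^2\|K\|_{L^3}n_1n_2 . \nonumber
\ea
We choose $\Lambda$ large and then $\eta$ small, which gives the last condition in (\ref{hypo}). The other two follow as in (\ref{maps}), since the first and zeroth order coefficients of $\cA$ lie in $H^k$ and $H^{k-1}$.

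We now apply lemma \ref{L1} with source $\cP z+g$, and add the transport estimate
\ba
\fl \frac{\rmd}{\rmd t}\|G\|_{H^{k+1}}^2\le(C-2\mu)\|G\|_{H^{k+1}}^2+C\|G\|_{H^{k+1}}\bigl(\|y\|_{E^{k+1}}+\|g_G\|_{H^{k+1}}\bigr). \nonumber
\ea
This proves (\ref{par2}). Existence follows by iterating the two equations on short intervals, and (\ref{hardy}) absorbs $C\cE$ for large $\mu$. The equations for $(N,X,G)$ do not contain $Q$, so the argument applies to them separately. \epf

\subsection{Local Solutions and the Benchmark Spacetime}
\label{LS}

For fixed $\mu$ and $f=0$, the extended system is locally solvable from any data with $\|U\|_s+|z|_s<\infty$ that lie strictly inside the region described in lemma \ref{L2}. Given an iterate $U_j$, we solve (\ref{exty}) and (\ref{extG}) with coefficients $U_j$. On an interval of length $\Delta t$, lemma \ref{L2} gives $\int\|z_{j+1}\|_s\le C\sqrt{\Delta t}$. We then solve (\ref{extU}) for $U_{j+1}$, with $\cB$, $\cR$, $\cS$ and $\cS_0$ evaluated at $U_j$. For small $\Delta t$, (\ref{hyp}) keeps the iterates bounded in ${\mathcal U}^s$, and the equation keeps them close to the data in ${\mathcal U}^{s-1}$. The same estimates with $k=s-1$ and the Lipschitz bounds show that the iteration contracts, and they also give uniqueness. The linear theory gives continuity in the top norms. The step $\Delta t$ depends only on $\mu$ and on the bounds for the data.

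We must check that the relations (\ref{mult}) propagate. The relaxation terms cancel when we subtract (\ref{exty}) and (\ref{extG}) from the equations for the true residuals. First, $\partial_0(\cK-Q/w)=0$. Hence $Q=w\cK$, and $K$ obeys its BSSN equation. The other differences then solve the homogeneous system (\ref{bianchi}). We call them $H$, $M$ and $\cG$, and set $I=H+\psi^{-4}\partial_i\cG^i$. Up to terms bounded by $|I|+|M|+|\cG|+|\partial\cG|$,
\ba
\fl \partial_0I\simeq0,\qquad
\partial_0M_i\simeq\frac{\alpha}{6}\partial_iI+\frac{\alpha}{2}\psi^{-4}\tg_{ij}\tg^{kl}\partial_k\partial_l\cG^j,\qquad
\partial_0\partial_k\cG^i\simeq2\alpha\tg^{ij}\partial_kM_j . \nonumber
\ea
The principal terms cancel in the time derivative of
\ba
\int\Bigl(|M|^2+\frac{\psi^{-4}}{4}|\partial\cG|^2+\frac16I\,\partial_i\cG^i+C_2I^2+|\cG|^2\Bigr), \nonumber
\ea
which is positive definite for large $C_2$. By Gronwall's inequality the differences vanish. We have thus obtained a regular solution of (\ref{scheme}). Conversely, every regular solution solves the extended system.

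The benchmark for our scheme is the exact, maximally sliced solution $U^*$ of the Einstein-Euler equations with shift $\beta$. It has $K=0$ and $\cK=0$. Setting $y^*=(0,0,\partial_0\alpha^*)$ and $z^*=(y^*,0)$, we find from section \ref{ER} that
\ba
\partial_tU^*=\cB(U^*)U^*+\cR(U^*)+\cS(U^*)z^*,\qquad \cA(U^*)y^*+q(U^*)=0 .
\label{bench}
\ea
Such a solution exists for a short time, in any ${\mathcal U}^k$ with $k\ge4$, from ID with $K=0$ and vanishing residuals. Indeed, $\cD:E^{k+1}\to F^{k-1}$ is invertible by the Lax-Milgram lemma and elliptic regularity. Thus $\partial_0\alpha^*=-\cD^{-1}q$ is a Lipschitz function of $U^*$, and the iteration above solves (\ref{bench}). The second equation says that $\partial_0\cK=0$, and the constraints propagate as before.

\section{Results}
\label{RES}

\subsection{Short Times: Relaxation of the Initial Data}

For $t$ of order $1/\mu$ the relaxation terms dominate. Keeping only these terms, and setting $\tau=\mu t$, we obtain
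\ba
\partial_\tau\phi=w\cH,\qquad \partial_\tau\hat A_{ij}=(\LL(w\cM))_{ij},\qquad \partial_\tau\alpha=w\cD\alpha ,
\label{layer}
\ea
with $\tg$, $\tilde\Gamma$, $\sigma$, $\hat u$ and $K=0$ held fixed.

\begin{theorem}
\label{T1}
For any ID as in section \ref{ID}, the system (\ref{layer}) has a solution $U^L$ for all $\tau\ge0$. It converges to ID $U^\infty$ with $\cH=\cM_i=\cG^i=\cK=0$. If $z^L$ denotes its weighted residuals, then for each $k$ there is $\lambda>0$ such that
\ba
\fl \int_0^\infty\rme^{2\lambda\tau}\|z^L\|_k^2\,\rmd\tau<\infty,\qquad
|z^L(\tau)|_k+\|U^L(\tau)-U^\infty\|_k\le C\rme^{-\lambda\tau}.
\label{decay}
\ea
\end{theorem}

\pf For $\mu=1$ and small $\lambda$, (\ref{par}) and Hardy's inequality give
\ba
\fl \rme^{2\lambda\tau}|y(\tau)|_k^2+\int_0^\tau\rme^{2\lambda\tau'}\|y\|_{E^{k+1}}^2
\le C|y(0)|_k^2+C\int_0^\tau\rme^{2\lambda\tau'}\|g\|_{F^{k-1}}^2 .
\label{expo}
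\ea
When the right-hand side is bounded, the Cauchy-Schwarz inequality shows that $\int_0^\tau y$ converges exponentially in $E^{k+1}$. We use this three times, decreasing $\lambda$ when necessary.

1) {\it Momentum constraint.} We solve $w^{-1}\partial_\tau X=\tD\cdot\LL X$ by lemma \ref{L1} and \ref{appK}, and set $\hat A=\hat A(0)+\int_0^\tau\LL X$. Then $X=w\cM$ at all times. By (\ref{expo}), $\hat A$ converges exponentially in every $H^k$.

2) {\it Hamiltonian constraint.} The equation for $\psi$ is semilinear:
\ba
\fl w^{-1}\partial_\tau\psi=\tilde\Delta\psi-\frac{\tilde R}{8}\psi+\Theta(\psi,\tau,x),\qquad
\Theta=\frac{\psi^{-7}}{8}|\hat A|^2+2\pi\psi^5\rho\ge0 . \nonumber
\ea
Its derivative $\dot\psi=\psi N$ satisfies
\ba
w^{-1}\partial_\tau\dot\psi=\Bigl(\tilde\Delta-\frac{\tilde R}{8}+\Theta_\psi\Bigr)\dot\psi+\frac{\psi^{-7}}{4}\hat A\cdot\LL X ,
\label{psidot}
\ea
where, by (\ref{matter}),
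\ba
\Theta_\psi=-\frac78\psi^{-8}|\hat A|^2-2\pi\psi^4(\rho+2S)\le0 . \nonumber
\ea
For a test function $v$, condition (\ref{yamabe}) gives
\ba
\int\Bigl(|\tD v|^2+\frac{\tilde R}{8}v^2\Bigr)=\int\psi_Y^2\,|\tD(v/\psi_Y)|^2\ge c\|v\|_{L^6}^2 . \nonumber
\ea
Since $\tilde R\in L^{3/2}$, the left-hand side also controls $\|v\|_{E^1}^2$. The operator in (\ref{psidot}) is therefore coercive with $m=1$, with a constant that does not depend on $\psi$. Lemma \ref{L1} and a contraction for $\psi=\psi(0)+\int_0^\tau\dot\psi$ give a positive local solution.

The ratio $v=\psi/\psi_Y$ obeys $\partial_\tau v\ge w\psi_Y^{-2}\tD^i(\psi_Y^2\partial_iv)$. It tends to $1$ at infinity, uniformly on compact $\tau$ intervals. The minimum principle on large balls gives $v\ge\inf v(0)$, so $\psi$ has a positive lower bound that is independent of $\tau$. By (\ref{matter}), $\psi^4\rho$ does not increase with $\psi$, and hence $|\Theta_\psi|\le C(|\hat A|^2+\sigma^2)$. Thus $\Theta_\psi$ is bounded in $L^{3/2}\cap L^3$, and lemma \ref{L1} applies with $k=1$ and uniform constants. By step 1 and (\ref{expo}), $\psi-1$ stays bounded in $E^2$.

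Suppose now that $\psi-1$ is bounded in $E^k$ for some $k\ge2$. Then $\Theta_\psi$ is bounded in $H^k$, and the source in (\ref{psidot}) is bounded in $F^{k-1}$ by $C\|X\|_{E^{k+1}}$. So (\ref{expo}) holds at order $k$, and $\psi-1$ is bounded in $E^{k+1}$. By induction the solution is global, and it converges exponentially in every $E^k$.

3) {\it Lapse.} The coefficients of $\cD$ are now known, and $\int\|\dot\psi\|_{L^\infty}\rmd\tau<\infty$. We apply lemma \ref{L1}, with $m=\psi^2$, to the linear problem $w^{-1}\partial_\tau Q=\cD Q+\ell$, $\alpha=\alpha(0)+\int_0^\tau Q$. Let $\Xi(\tau)=\int_0^\tau\rme^{2\lambda\tau'}\|Q\|_{E^{k+1}}^2$, with $k\ge3$. Then $\|\alpha-1\|_{E^{k+1}}^2\le C(1+\Xi)$, and (\ref{expo}) gives
\ba
\Xi(\tau)\le C+C\int_0^\tau\rme^{2\lambda\tau'}\|(N,X)\|_{E^{k+1}}^2\,(1+\Xi)\,\rmd\tau' . \nonumber
\ea
The kernel is integrable, so $\Xi$ is bounded and $\alpha$ converges exponentially.

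The maximum principle for $\partial_\tau\alpha=w\cD\alpha$ keeps $\alpha$ positive. The limit is nonnegative, solves $\cD\alpha=0$ and tends to $1$ at infinity, so it is positive by the strong maximum principle. Since $\alpha-1$ is a continuous curve in $E^2$ for $\tau\in[0,\infty]$, the lapse has a uniform positive lower bound. This gives the convergence of $\ln\alpha$ and completes the proof of (\ref{decay}). The residuals of the limit vanish because $|z^L|_k\to0$. \epf

\subsection{Long Evolutions}

We measure the total constraint violation by
\ba
\cC(t)=\|\sqrt w\,\cH\|_{H^s}+\|\sqrt w\,\cM^i\|_{H^s}+\|\cG^i\|_{H^{s+1}} , \nonumber
\ea
which is equivalent to $|(N,X)|_s+\|G\|_{H^{s+1}}$. The following is our main result.

\begin{theorem}
\label{T2}
Let $U_0$ be any ID as in section \ref{ID}. Let $U^*$ be the exact, maximally sliced solution with the ID $U^\infty$ of theorem \ref{T1}, and let $[0,T]$ be any interval such that $U^*\in C^2([0,T];{\mathcal U}^{s+1})$. There are positive constants $\mu_0$, $\delta_0$, $\lambda$ and $C$ such that the following holds for all $\mu\ge\mu_0$.

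(i) The scheme (\ref{scheme}) has a unique regular solution on $[0,T]$ with ID $U_0$.

(ii) This solution satisfies the estimates
\ba
\cC(t)\le C\Bigl(\rme^{-\lambda\mu t}\,\cC(0)+\frac{\delta}{\mu}\Bigr), \label{main1}\\
\|U(t)-U^*(t)\|_s\le C\Bigl(\rme^{-\lambda\mu t}+\frac1\mu+\delta\Bigr) \label{main2}
\ea
with $\delta=0$. They hold also for any regular solution on $[0,T']$, $T'\le T$, with ID $U_0$ and defect $\delta\le\delta_0$.
\end{theorem}

By section \ref{LS}, such a $T>0$ always exists. The constants may depend on $U_0$, $\beta$, $s$, $T$ and the ball that contains the defect, but not on $\mu$ or $\delta$.

\medskip
\pf 1) {\it Comparison solution.} With $U^L$ and $z^L$ evaluated at $\tau=\mu t$, define
\ba
U^a=U^*+U^L-U^\infty,\qquad z^a=z^L+\mu^{-1}z^*, \nonumber
\ea
and set $V=U-U^a$ and $e=z-z^a$. Then $V(0)=0$ and $|e(0)|_s\le C/\mu$. By (\ref{decay}) and $U^*(0)=U^\infty$,
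\ba
\|U^a-U^*\|_{s+1}\le C\rme^{-\lambda\mu t},\qquad \|U^a-U^L\|_s\le Ct .
\label{close}
\ea
We work on the largest subinterval of $[0,T]$ on which the solution exists and
\ba
\|V(t)\|_s\le\eta/2,\qquad \mu\int_0^t\|e\|_s\le1 ,
\label{boot}
\ea
where $\eta\le1$ and $\delta\le1$. On this interval $\mu\int\|z\|_s$ is bounded, by (\ref{decay}). Equation (\ref{extU}) then gives (\ref{apriori}), with $C_0$ independent of $\mu$ and $\eta$. The field $U^a$ has $K=0$ and conformal metric $\tg^*(t)$. We may therefore fix $\eta$ so that lemma \ref{L2} applies, with the compact set $\{\tg^*(t):0\le t\le T\}$.

2) {\it Error equations.} Subtracting (\ref{bench}) and (\ref{layer}) from (\ref{extU}), we get
\ba
\fl \partial_tV-\cB(U)V=\cB(U)U^a-\cB(U^*)U^*+\cR(U)-\cR(U^*)+\mu\cS(U)e \nonumber\\
+\,\mu[\cS(U)-\cS(U^L)]z^L+[\cS(U)-\cS(U^*)]z^*+\cS_0(U)z+f_U . \nonumber
\ea
Similarly, $e$ solves the system of lemma \ref{L2}, with $g_G=2\alpha\psi^{-6}X^L/w+f_G$ and
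\ba
\fl g=\mu[\cA(U)-\cA(U^L)]y^L+[\cA(U)-\cA(U^*)]y^*+q(U)-q(U^*) \nonumber\\
+\,\cP(U)z^a-(\mu w)^{-1}\partial_ty^*+f_y . \nonumber
\ea
Put $\varepsilon=\mu^{-1}+\delta$ and
\ba
b(t)=\|V\|_s+\rme^{-\lambda\mu t}+\varepsilon+\mu\|z^L\|_s\bigl(\|V\|_s+t+\mu^{-1}\bigr). \nonumber
\ea
We estimate the sources with (\ref{maps}), the Lipschitz bounds and (\ref{close}). For large $\mu$, (\ref{hyp}) and (\ref{par2}) then give
\ba
\|V(t)\|_s\le C\int_0^t\bigl(\mu\|e\|_s+b\bigr),\qquad \cE'+c\mu\|e\|_s^2\le C\mu^{-1}b^2 ,
\label{two}
\ea
where $\cE$ is the energy of $e$.

3) {\it Uniform estimate.} The relaxation terms are of size $\mu$ during the initial transient. To account for this we use the weight $\theta(t)=1+\mu\rme^{-\lambda\mu t}$, which satisfies
\ba
\int_0^T\theta\le T+\lambda^{-1},\qquad (1/\theta)'\le\lambda\mu/\theta,\qquad \theta(0)\ge\mu . \nonumber
\ea
We multiply the second inequality in (\ref{two}) by $\mu/\theta$. Since $\cE\le C\|e\|_s^2$, the term that contains $(1/\theta)'$ is absorbed if $\lambda$ is small. Integration gives
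\ba
\frac{\mu\cE(t)}{\theta(t)}+\int_0^t\frac{\mu^2\|e\|_s^2}{\theta}\le\frac{C}{\mu^2}+C\int_0^t\frac{b^2}{\theta} .
\label{weighted}
\ea
By the Cauchy-Schwarz inequality and the first inequality in (\ref{two}),
\ba
\|V(t)\|_s^2+\Bigl(\mu\int_0^t\|e\|_s\Bigr)^2\le\frac{C}{\mu^2}+C\int_0^t\frac{b^2}{\theta} . \nonumber
\ea
Let $\omega(t)=\mu\rme^{\lambda\mu t}\|z^L(\mu t)\|_s^2$. Then $\mu^2\|z^L\|_s^2/\theta\le\omega$ and $\rme^{-2\lambda\mu t}/\theta\le\mu^{-1}\rme^{-\lambda\mu t}$. By (\ref{decay}), $\int\omega\le C$ and $\int t^2\omega\le C\mu^{-2}$. Therefore
\ba
\int_0^t\frac{b^2}{\theta}\le C\varepsilon^2+C\int_0^t(1+\omega)\|V\|_s^2 . \nonumber
\ea
The integral of $1+\omega$ is bounded independently of $\mu$, so Gronwall's inequality yields
\ba
\|V(t)\|_s+\mu\int_0^t\|e\|_s\le C\varepsilon .
\label{final}
\ea

4) {\it Conclusion.} For large $\mu_0$ and small $\delta_0$, (\ref{final}) strictly improves (\ref{boot}), and (\ref{weighted}) keeps $|z|_s$ bounded. Hence (\ref{boot}) holds for as long as the solution exists. When $f=0$, section \ref{LS} continues the solution up to $t=T$, which proves (i). Estimate (\ref{main2}) follows from (\ref{close}) and (\ref{final}).

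Finally, we apply lemma \ref{L2} to the subsystem for $(N,X,G)$ itself. Its only source is the defect, so its energy satisfies $\cE'+c\mu\cE\le C\delta^2/\mu$. Integration gives (\ref{main1}). \epf

\subsection{Field Equations and Angular Momentum}

For $\delta=0$, the fields solve Einstein's equations much more accurately than (\ref{main2}) suggests. The four-metric built from $\alpha$, $\beta^i$ and $\gamma_{ij}$ has extrinsic curvature $K_{ij}-2\mu N\gamma_{ij}/\alpha$. We insert this in the 3+1 form of the field equations and use (\ref{scheme}), together with (\ref{exty}) for $\partial_tN$. Every term that remains contains $N$, $X$ or $G$, with at most two spatial derivatives. Each term has at most two powers of $\mu$, and $Q$ is locally bounded. On any compact spatial region, (\ref{main1}) therefore gives
\ba
|G_{ab}-8\pi T_{ab}|\le C\mu^2\rme^{-\lambda\mu t}
\ea
for all ten components, where $G_{ab}$ is the Einstein tensor.

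The main quality monitor in \cite{HR} is the angular momentum. For a coordinate rotation $\xi^i$ and a fixed ball, its surface and volume forms are
\ba
\fl J=\frac{1}{8\pi}\oint\hat A^j{}_i\,\xi^i\,\rmd S_j,\qquad
J_V=\int\Bigl(\sigma^2\hat u_i\xi^i+\frac{\psi^6}{12\pi}\xi^i\partial_iK+\frac{1}{16\pi}\hat A^{ij}{\mathcal L}_\xi\tg_{ij}\Bigr). \nonumber
\ea
The divergence theorem gives $8\pi(J-J_V)=\int\xi^i\cM_i$. If $J^*$ is the value in the exact solution, theorem \ref{T2} implies
\ba
\fl |J-J_V|\le C\Bigl(\rme^{-\lambda\mu t}+\frac\delta\mu\Bigr),\qquad
|J-J^*|\le C\Bigl(\rme^{-\lambda\mu t}+\frac1\mu+\delta\Bigr).
\ea
The relaxation terms do not act on the densities $\sigma^2$ and $\sigma^2\hat u_i$. In particular, the total rest mass is exactly conserved when $\delta=0$. For conformally flat ID, the last two terms of $J_V$ vanish throughout (\ref{layer}). The exact solution selected by the relaxation then starts with precisely the rest mass and the angular momentum that were assigned to the matter.

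\section{Conclusions}

We have extended Hamiltonian relaxation to a scheme that controls the Hamiltonian, momentum and connection constraints, and we have proved that it converges in the nonlinear regime. A violation of any size is removed at a rate proportional to $\mu$, and the violation sustained by errors in the equations is reduced by a factor of order $\mu$. Strong relaxation does not end the evolution prematurely: for all large $\mu$, the solution covers any given compact interval of regularity of the exact spacetime and stays close to it.

The theorems have a definite scope. They treat regular slices with the topology of $\mathbb{R}^3$, a K-Driver lapse and a prescribed shift that decays at infinity. They do not cover punctures, outer boundaries or shocks. The fluid variable $\sigma$ must be smooth across the stellar surface, as in \cite{Rendall}. This excludes the sharp surface of an equilibrium polytrope, so we do not claim to explain the instability of the binary runs in \cite{HR}. The threshold $\mu_0$ depends on the solution, and an explicit implementation would need a number of substeps that grows with $\mu$. The stability and cost of a discrete version remain to be studied.

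\appendix

\section{Properties of the Fluid}
\label{appF}

With $v^i=\alpha\gamma^{ij}\hat u_j/(hW)-\beta^i$ and $h^2W^2=h^2+\gamma^{ij}\hat u_i\hat u_j$, the fluid equations are
\ba
\partial_t\sigma+v^i\partial_i\sigma+\frac12\sigma\,\partial_iv^i=0, \nonumber\\
\partial_t\hat u_i+v^j(\partial_j\hat u_i-\partial_i\hat u_j)+\partial_i(\alpha hW-\beta^j\hat u_j)=0 .
\label{euler}
\ea
The metric enters only through its values and its first spatial derivatives.

Following the device of Makino, used in general relativity by Rendall \cite{Rendall}, we write $n=\zeta^2$, so that $\sigma=\zeta\psi^3W^{1/2}$. The squared sound speed is $c_s^2=2\kappa n/h<1$. At fixed $\hat u_i$ and fixed metric,
\ba
\frac{\partial\sigma}{\partial\zeta}=\psi^3W^{1/2}\bigl[1-c_s^2(1-W^{-2})\bigr]>0 . \nonumber
\ea
Thus $\zeta$ is a smooth odd function of $\sigma$, and $\rho$ and $S$ are smooth multiples of $\sigma^2$. In terms of $\zeta$, equations (\ref{euler}) are equivalent to
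\ba
\fl \frac{8\kappa}{h}u^a\nabla_a\zeta+\frac{4\kappa\zeta}{h}\nabla_au^a=0,\qquad
u^a\nabla_au^b+\frac{4\kappa\zeta}{h}(g^{ab}+u^au^b)\nabla_a\zeta=0 . \nonumber
\ea
This system is symmetric on variations with $u_a\delta u^a=0$. The matrix of its time derivatives is positive because $c_s^2(1-W^{-2})<1$, also where $\zeta=0$. Symmetrizability is preserved by the change of variables to $(\sigma,\hat u_i)$.

To prove (\ref{matter}), we write
\ba
\psi^6\rho=\sigma^2\bigl(h^2+\psi^{-4}\tg^{ij}\hat u_i\hat u_j\bigr)^{1/2}-\psi^6p(h) . \nonumber
\ea
The partial derivative of the right-hand side with respect to $h$ is $\sigma^2/W-\psi^6n=0$. Only the explicit dependence on $\phi$ contributes, and it gives $-2\psi^6[nh(W^2-1)+3p]=-2\psi^6S$. Finally, $\rho=nh(W^2-1)+n+p$ shows that $0\le S\le3\rho$.

\section{Conformal Korn Inequality}
\label{appK}

We show that if $\ln\tg\in E^6$, then
\ba
\|X\|_{E^1}\le C\|\LL X\|_{L^2}\qquad\mbox{for all }X\in E^1 .
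\label{korn}
\ea
Results of this kind are known in weighted spaces \cite{COM,Maxwell}; we include a proof for the spaces used here. For the flat operator $\LL_0$, integration by parts gives $\|\LL_0X\|_{L^2}^2\ge2\|\partial X\|_{L^2}^2$.

On a bounded Lipschitz domain in $\mathbb{R}^3$ one has $\|X\|_{H^1}\le C(\|\LL_0X\|_{L^2}+\|X\|_{L^2})$ \cite{Dain}. By Rellich's theorem, there is therefore a flat conformal Killing field $\xi$ such that $\|X-\xi\|_{H^1}\le C\|\LL_0X\|_{L^2}$ on the shell $1<r<2$. Let $\chi$ be a cutoff that vanishes for $r\le1$ and equals $1$ for $r\ge2$. We apply the flat inequality to $\xi+\chi(X-\xi)$. Outside the unit ball, this field differs from $X$ only by $(1-\chi)(X-\xi)$. After rescaling we obtain
\ba
\|\partial X\|_{L^2(r>R)}+\|X\|_{L^6(r>R)}\le C\|\LL_0X\|_{L^2(r>R)} ,
\label{ext}
\ea
with $C$ independent of $R$.

Now $|\LL X-\LL_0X|\le C(|\ln\tg|\,|\partial X|+|\partial\tg|\,|X|)$. For large $R$, the norms of $\ln\tg$ in $L^\infty(r>R)$ and of $\partial\tg$ in $L^3(r>R)$ are small, so (\ref{ext}) holds with $\LL$ in place of $\LL_0$. Integration by parts on a cutoff of $X$ controls the interior, and we find
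\ba
\|X\|_{E^1}\le C\bigl(\|\LL X\|_{L^2}+\|X\|_{L^2(r<2R)}\bigr). \nonumber
\ea
If (\ref{korn}) failed, Rellich's theorem would produce a nonzero $X\in E^1$ with $\LL X=0$. By the exterior estimate, $X$ would vanish for $r>R$. A conformal Killing field in three dimensions is determined by its 2-jet at a point, so $X=0$, which is a contradiction.

The inequality (\ref{korn}) persists under changes of $\tg$ that are small in $L^\infty$ and have small gradient in $L^3$. Its constant is therefore uniform on an $E^3$ neighborhood of a compact set of metrics, as required in lemma \ref{L2}.

\end{document}
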